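\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Inequalities for trees with general vertex conditions]{On sharp Lieb-Thirring inequalities for quantum trees with general vertex conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demirel and Harrell proved that metric trees with Kirchhoff vertex conditions obey the Lieb-Thirring inequality with the classical constant for moments $\gamma\ge2$. We consider all local self-adjoint vertex conditions with nonnegative Robin part. The classical inequality is shown to hold for all $\gamma\ge3/2$ if and only if no high-energy reflection amplitude is positive. The same condition is necessary and sufficient for the inequality at $\gamma=1/2$ to hold with the sharp constant of the line. We also extend the monotonicity theorem of Demirel and Harrell to weighted Kirchhoff conditions.
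\end{abstract}

\maketitle

\section{Introduction}

This article determines which vertex conditions on a metric tree are compatible with the classical Lieb-Thirring inequality. Let $\Gamma$ be a tree with finitely many edges, each a compact interval or a half-line. Every finite endpoint counts as a vertex. If $u$ belongs to $H^1$ on each edge and $v$ is a vertex of degree $d_v$, we collect the boundary values of $u$ at $v$ in a vector $u(v)\in\C^{d_v}$, and its outgoing derivatives, when they exist, in $u'(v)$. At each vertex we fix a subspace $Y_v\subset\C^{d_v}$, with orthogonal projection $P_v$, and an operator $\Lambda_v\ge0$ on $Y_v$. The Hamiltonian $H=H(\alpha)$, $\alpha>0$, is given by the quadratic form
\begin{equation}\label{form}
h[u]=\alpha\int_\Gamma|u'|^2\,dx+\alpha\sum_v\langle u(v),\Lambda_vu(v)\rangle+\int_\Gamma V|u|^2\,dx
\end{equation}
on the space $\mathcal Q$ of edgewise $H^1$ functions with $u(v)\in Y_v$ for all $v$. The potential $V$ is real and lies in some $L^p(\Gamma)$, $1\le p<\infty$. The resulting vertex conditions are
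\begin{equation}\label{VC}
u(v)\in Y_v,\qquad P_vu'(v)=\Lambda_vu(v).
\end{equation}
Every local self-adjoint condition has this form with Hermitian $\Lambda_v$ \cite{Ku}, so our only restriction is the sign of the Robin part $\Lambda_v$.

The scattering matrix of the vertex at high energy is $S_v=2P_v-I$. Its diagonal entries
\[
r_{v,e}=2(P_v)_{ee}-1
\]
are the \emph{reflection amplitudes}. The decisive condition will be
\begin{equation}\label{R}
r_{v,e}\le0\quad\text{for every vertex $v$ and every edge $e$ at $v$.}
\end{equation}

We write $\tr H_-^\gamma=\sum|E_j|^\gamma$ for the sum over the negative eigenvalues $E_1\le E_2\le\cdots$. A Lieb-Thirring inequality \cite{LT} is a bound
\begin{equation}\label{LT}
\alpha^{1/2}\tr H(\alpha)_-^\gamma\le L\int_\Gamma V_-^{\gamma+1/2}\,dx
\qquad\text{for all }\alpha>0,\ V\in L^{\gamma+1/2}(\Gamma).
\end{equation}
Potentials concentrated inside one edge show that $L$ is at least the classical constant
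\[
L^{cl}_\gamma=\frac1{2\pi}\int_{-1}^1(1-\xi^2)^\gamma\,d\xi ,
\]
and at least the best constant $L^{(1)}_\gamma$ for the lowest eigenvalue on the line. One has $L^{(1)}_\gamma>L^{cl}_\gamma$ for $\gamma<3/2$, with $L^{(1)}_{1/2}=2L^{cl}_{1/2}=1/2$, and $L^{(1)}_{3/2}=L^{cl}_{3/2}=3/16$. On the line the sharp constant is $L^{cl}_\gamma$ for $\gamma\ge3/2$ \cite{LT,AL} and $1/2$ for $\gamma=1/2$ \cite{HLT}. In recent preprints it has been identified as $L^{(1)}_\gamma$ for $\gamma=1$ by Read and Schulz \cite{RS}, and for $1/2<\gamma<3/2$ in \cite{OAI}.

For trees, Ekholm, Frank and Kova\v r\'{\i}k \cite{EFK} obtained inequalities whose constants do not depend on the tree. Demirel and Harrell \cite{DH} treated Kirchhoff conditions with Dirichlet ends. Following Stubbe \cite{St}, they showed that $\alpha^{1/2}\tr H(\alpha)_-^2$ is nonincreasing, and deduced \eqref{LT} with $L=L_\gamma^{cl}$ for $\gamma\ge2$. Demirel-Frank \cite{DF} showed that Kirchhoff stars with an even number of edges have the constants of the line. For Robin conditions on half-lines and stars, sharp inequalities with boundary terms are due to Exner, Laptev and Usman \cite{ELU}.

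We shall prove that \eqref{LT} holds with $L=L^{cl}_\gamma$ for all $\gamma\ge3/2$ exactly when \eqref{R} is satisfied (Theorem \ref{main}). The same criterion decides whether it holds with $L=1/2$ for $\gamma=1/2$ (Theorem \ref{critical}). Neither the edge lengths nor the transmission amplitudes play a role. Three examples indicate the scope of \eqref{R} and show why it is needed.

\begin{example}\label{weighted}
(Weighted Kirchhoff conditions.) If $Y_v$ is spanned by one vector $y\ne0$, then \eqref{R} says that none of the weights $|y_e|^2$ exceeds the sum of the others. The Kirchhoff condition has $y=(1,\dots,1)$ and $r_{v,e}=2/d_v-1$, and a Dirichlet end has $r_{v,e}=-1$. The trees of \cite{DH} therefore satisfy \eqref{R}. A Neumann end violates it, as does the condition $\sum_eu_e(v)=0$ when $d_v\ge3$.
\end{example}

\begin{example}\label{conference}
(A vertex with no sum rule.) Let $d_v=6$ and $S_v=C/\sqrt5$, where $C$ is a symmetric conference matrix: its diagonal vanishes, its other entries are $\pm1$, and $C^2=5I$. Such vertices without back-scattering are studied in \cite{HSW}, and they satisfy \eqref{R} with equality. The method of \cite{DH} needs a continuous, edgewise affine function $G$, multiplication by which preserves \eqref{VC}. Its outgoing slopes $g_e$ must obey $P_v\diag(g_e)P_v=0$. The diagonal of this equation reads $g_e+\frac15\sum_{f\ne e}g_f=0$, which forces $g=0$. So that method gives no information here.
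\end{example}

\begin{example}\label{violation}
(Violation of the sharp inequalities.) Suppose that $r_{v,e}>0$ for some $v$ and $e$. We claim that \eqref{LT} fails with $L=L^{(1)}_\gamma$ for every $\gamma\in[1/2,3/2]$. Put $p=(P_v)_{ee}>1/2$ and $y=p^{-1}P_v\delta_e\in Y_v$, where $\delta_e$ is the coordinate vector. Then
\[
y_e=1,\qquad c:=\sum_{f\ne e}|y_f|^2=p^{-1}-1<1 .
\]
Let $\alpha=1$. For the moment replace $\Gamma$ by the star of $d_v$ half-lines at $v$, and drop $\Lambda_v$.

If $\sigma=\gamma-1/2>0$, the constant $L^{(1)}_\gamma$ is attained by $V_0=-(1+1/\sigma)\cosh^{-2}(x/\sigma)$, whose ground state $\varphi=\cosh^{-\sigma}(x/\sigma)$ has energy $-1$ \cite{LT}. Take $V=V_0(x-R)$ and $u=\varphi(x-R)$ on $e$, and $V=0$ and $u=y_f\varphi(R)e^{-x}$ on each $f\ne e$. An integration by parts gives
\[
h[u]+\|u\|^2=\varphi(R)^2\bigl(c-\tanh(R/\sigma)\bigr),
\]
which is negative for large $R$. If $\gamma=1/2$, take $u=y_fe^{-x}$ on every edge $f$, and let $V=-2n$ on the part $(0,1/n)$ of $e$ and $V=0$ elsewhere. Then $h[u]+\|u\|^2\to c-1<0$ as $n\to\infty$.

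In both cases $h[u]+\|u\|^2<0$ and $L^{(1)}_\gamma\int V_-^{\gamma+1/2}\le1$. This remains true when $u$ and $V$ are cut off far from $v$. For large $\lambda$, the functions $u_\lambda=u(\lambda x)$ and $V_\lambda=\lambda^2V(\lambda x)$ fit into the original tree. Scaling multiplies the negative quantity above by $\lambda$ and leaves the Robin term unchanged. Hence, for large $\lambda$, the lowest eigenvalue for $V_\lambda$ satisfies
\[
|E_1|^\gamma>\lambda^{2\gamma}\ge L^{(1)}_\gamma\int_\Gamma(V_\lambda)_-^{\gamma+1/2}\,dx .
\]
\end{example}

\section{Lieb-Thirring inequalities for general vertex conditions}

In proving \eqref{LT} we may take $\alpha=1$, by passing to $V/\alpha$. By the min-max principle we may take $\Lambda_v=0$ and $V\le0$. It also suffices to treat smooth $V$ with compact support in the interior of the edges. Indeed, if $V_n\to V$ in $L^p$, then the forms converge on every finite-dimensional subspace of $\mathcal Q\subset L^2\cap L^\infty$, so $\tr H_-^\gamma\le\liminf\tr(H_n)_-^\gamma$.

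Throughout this section the proofs are carried out with $\alpha=1$ and $\Lambda_v=0$. We write $E_j=-\kappa_j^2$ with $\kappa_j>0$. Inner products are linear in the second argument.

\subsection{The classical constant for stars and trees}

We start from the trace formula of Buslaev, Faddeev and Zakharov \cite{BF,ZF}, in the following form.

\begin{lemma}\label{jensen}
Let $g$ be holomorphic in $\C\setminus\{0\}$, with at most a pole at $0$. Suppose that for some real $c_1,c_2$,
\begin{equation}\label{expansion}
\log g(k)=\frac{ic_1}{2k}+\frac{ic_2}{8k^3}+O(|k|^{-4}),\qquad |k|\to\infty,\ \im k\ge0,
\end{equation}
and that the zeros of $g$ in $\im k>0$ are purely imaginary. List them as $it_j$, repeated according to their order, and put
\[
Z(g)=\sum_jt_j^3,\qquad \mathcal I(g)=\frac3{2\pi}\int_\R k^2\log|g(k)|\,dk .
\]
Then $Z(g)+\mathcal I(g)=\frac3{16}c_2$.
\end{lemma}

\begin{proof}
There are finitely many zeros in the closed half-plane. On the real axis $\log|g|$ is locally integrable and $O(k^{-4})$. For large $t$ the Poisson-Jensen formula gives
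\[
\log|g(it)|=\sum_j\log\frac{t-t_j}{t+t_j}+\frac t\pi\int_\R\frac{\log|g(k)|}{k^2+t^2}\,dk .
\]
Expand both sides up to $o(t^{-3})$, using dominated convergence in the integral. The coefficients of $t^{-3}$ are $-c_2/8$ and $-\frac23Z(g)-\frac23\mathcal I(g)$.
\end{proof}

Trace formulas on stars are known for general boundary conditions, see \cite{We}. To obtain an inequality we need a lower bound for the determinant on the real axis. This is supplied by an inequality used by Ball \cite{Ba} in convex geometry, often called the Ball-Barthe lemma.

\begin{lemma}\label{star}
Let $\Gamma$ consist of half-lines joined at one vertex, with reflection amplitudes $r_e$. Let $V$ be smooth, with compact support in the interior of the edges, and let $H_e^D$ be the operator $-d^2/dx^2+V$ on $e$ with a Dirichlet condition. Then
\begin{equation}\label{starineq}
\tr H_-^{3/2}\le\sum_e\Bigl[\frac3{16}(1+r_e)\int_eV^2\,dx-r_e\tr(H^D_e)_-^{3/2}\Bigr].
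\end{equation}
If all $r_e\le0$, then $\tr H_-^{3/2}\le\frac3{16}\int_\Gamma V^2\,dx$.
\end{lemma}

\begin{proof}
Let $f_e(x,k)$ solve $-f''+Vf=k^2f$ on $e$ and equal $e^{ikx}$ for large $x$. Near the vertex,
\[
f_e=a_e(k)e^{ikx}+b_e(k)e^{-ikx}.
\]
We recall some standard facts \cite{BF,ZF,LW}. The functions $a_e$ and $b_e$ are holomorphic except for a possible pole at $0$, and $|a_e|^2-|b_e|^2=1$ for real $k\ne0$. The function $a_e$ satisfies \eqref{expansion} with $c_1=\int_eV$ and $c_2=\int_eV^2$. Its zeros in $\im k>0$ are simple and give the negative eigenvalues $k^2$ on the whole line, with $V|_e$ extended by zero. Likewise, the zeros of $F_e=a_e+b_e$ in $\im k>0$ are simple and give the negative eigenvalues of $H^D_e$.

Furthermore, $b_e=O(|k|^{-n})$ in $\im k\ge0$ for every $n$. To see this, note that $m=e^{-ikx}f_e$ solves the Volterra equation
\[
m(x)=1+\int_0^\infty\frac{e^{2ikt}-1}{2ik}\,(Vm)(x+t)\,dt .
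\]
Hence each $x$-derivative of $m$ is bounded uniformly for $\im k\ge0$, $|k|\ge1$. One then integrates by parts repeatedly in $b_e=(2ik)^{-1}\int e^{2ikx}Vm\,dx$.

Let $a$ and $b$ be the diagonal matrices with entries $a_e$ and $b_e$, and set
\[
\Delta(k)=\det\bigl((I-P)(a+b)+P(a-b)\bigr)=\det(a-Sb).
\]
The function equal to $c_ef_e$ on each $e$ satisfies \eqref{VC} exactly when $(a-Sb)c=0$. So the zeros of $\Delta$ in $\im k>0$ are the points $i\kappa_j$, and the order of each is at least the multiplicity of the eigenvalue. Since $b$ decays rapidly, Lemma \ref{jensen} applies to $\Delta$ and to $F_e$. It gives
\begin{equation}\label{two}
\tr H_-^{3/2}+\mathcal I(\Delta)\le\frac3{16}\int_\Gamma V^2\,dx,\qquad
\tr(H_e^D)_-^{3/2}+\mathcal I(F_e)=\frac3{16}\int_eV^2\,dx .
\end{equation}

Now let $k\ne0$ be real. Then $F_e\ne0$, and the diagonal matrix $\mu=(a-b)(a+b)^{-1}$ has $\re\mu_e=|F_e|^{-2}$. With determinants on $Y$ denoted by $\det_Y$,
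\[
\Delta=\det\nolimits_Y(P\mu P)\prod_eF_e .
\]
If $T_1>0$ and $T_2$ are Hermitian, then $|\det(T_1+iT_2)|\ge\det T_1$, as one sees by diagonalizing $T_1^{-1/2}T_2T_1^{-1/2}$. Let $y^1,y^2,\dots$ be an orthonormal basis of $Y$ consisting of eigenvectors of $P(\re\mu)P$. By concavity of the logarithm,
\[
\log|\det\nolimits_Y(P\mu P)|\ge\sum_i\log\sum_e|y^i_e|^2|F_e|^{-2}\ge-2\sum_eP_{ee}\log|F_e| .
\]
Thus $\log|\Delta|\ge-\sum_er_e\log|F_e|$, and so $\mathcal I(\Delta)\ge-\sum_er_e\mathcal I(F_e)$. Together with \eqref{two} this is \eqref{starineq}.

Finally, $\tr(H_e^D)_-^{3/2}\le Z(a_e)$ by the min-max principle, and $Z(a_e)\le\frac3{16}\int_eV^2$ because $|a_e|\ge1$ on the real axis. This proves the last assertion.
\end{proof}

On a tree with finite edges, waves are reflected repeatedly between the vertices, and the determinant need not tend to $1$ along the real axis. The conclusion of Lemma \ref{star} nevertheless persists.

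\begin{theorem}\label{main}
For a tree with finitely many edges and vertex conditions \eqref{VC} with $\Lambda_v\ge0$, the following are equivalent.
\begin{enumerate}
\item[(i)] No reflection amplitude is positive.
\item[(ii)] For all $\gamma\ge3/2$, $\alpha>0$ and $V\in L^{\gamma+1/2}(\Gamma)$,
\[
\alpha^{1/2}\sum_{E_j(\alpha)<0}|E_j(\alpha)|^\gamma\le L^{cl}_\gamma\int_\Gamma V_-^{\gamma+1/2}\,dx .
\]
\item[(iii)] The inequality in \textup{(ii)} holds for $\gamma=3/2$ with only the lowest eigenvalue on the left.
\end{enumerate}
\end{theorem}

\begin{remark}
By the lower bounds recalled in the introduction, there is no tree on which the constant in (ii) can be reduced or the range of $\gamma$ enlarged.
\end{remark}

The proof cuts the tree into stars, and needs three auxiliary results. The first is the dual form of the inequality, which is well known on the line (see \cite{FGL}). For a function $w$ with values in $\C^N$, put
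\[
D(w)=\int\bigl(|w'|^2-|w|^4\bigr)\,dx,\qquad M(w)=\int ww^*\,dx ,
\]
where the integrals extend over the domain of $w$.

\begin{lemma}\label{dual}
The bound $\tr H_-^{3/2}\le\frac3{16}\int_\Gamma V_-^2$ holds for all $V\in L^2(\Gamma)$ if and only if
\begin{equation}\label{kinetic}
D(w)+\frac1{12}\tr M(w)^3\ge0\qquad\text{for all $N$ and all }w\in\mathcal Q^N .
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{kinetic}. Take $w_j=\sqrt{2\kappa_j}\,\phi_j$, $j\le N$, with orthonormal eigenfunctions $\phi_j$. Then $\int(|w'|^2+V|w|^2)=-2\sum\kappa_j^3$ and $\frac1{12}\tr M^3=\frac23\sum\kappa_j^3$. Therefore
\[
\frac43\sum_{j\le N}\kappa_j^3\le\int_\Gamma\bigl(-V|w|^2-|w|^4\bigr)\,dx\le\frac14\int_\Gamma V_-^2\,dx .
\]

Conversely, given $w$, choose $V=-2|w|^2$. After a constant unitary transformation of $\C^N$, the components $w_j$ are orthogonal, with squared norms $n_1\ge n_2\ge\cdots$. Set $\kappa_j=0$ if there are fewer than $j$ negative eigenvalues. The variational principle for sums of eigenvalues and summation by parts give $\sum h[w_j]\ge-\sum n_j\kappa_j^2$. Since $n\kappa^2\le\frac1{12}n^3+\frac43\kappa^3$,
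\[
\int_\Gamma\bigl(|w'|^2-2|w|^4\bigr)\,dx\ge-\frac1{12}\tr M^3-\frac43\tr H_-^{3/2}\ge-\frac1{12}\tr M^3-\int_\Gamma|w|^4\,dx . \qedhere
\]
\end{proof}

On the line, the bound states of the reflectionless potentials of Kay and Moses \cite{KM} give equality in \eqref{kinetic}. The next lemma shows that there are enough such extremals to match a generic value at a point together with a Gram matrix on one side of it. The matrix $B$ in the proof is a cumulative Gram matrix, a device also used in \cite{RS}.

\begin{lemma}\label{soliton}
Let $A$ be a positive definite $N\times N$ matrix, and let $\xi\in\C^N$ be cyclic for $A$. Then there is $s\in H^1(\R;\C^N)$ such that
\[
s(0)=\xi,\qquad\int_0^\infty ss^*\,dx=A,\qquad D(s)+\frac1{12}\tr M(s)^3=0 .
\]
\end{lemma}

\begin{proof}
The matrix $X=\int_0^\infty e^{-tA}\xi\xi^*e^{-tA}\,dt$ solves $AX+XA=\xi\xi^*$, and it is positive definite because $\xi$ is cyclic. Put $K=X+A/2$ and $B_0=X-A/2$. Then
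\[
K>0,\qquad -K<B_0<K,\qquad B_0^2+\xi\xi^*=K^2 .
\]
Solve the system
\[
s'=-Bs,\qquad B'=ss^*,\qquad s(0)=\xi,\qquad B(0)=B_0 .
\]
The matrix $B$ stays Hermitian, and $(B^2+ss^*)'=0$. Hence $B^2+ss^*=K^2$, and the solution is bounded and exists on all of $\R$. Since $B$ is increasing, it has limits $B_\pm$ at $\pm\infty$. It follows that $s\in L^2$, then that $s\in H^1$, and so $B_\pm^2=K^2$.

In particular $B_\pm$ commutes with $K^2$, hence with $K$, and $(B_\pm+K)(B_\pm-K)=0$. Now $B_++K\ge B_0+K>0$ forces $B_+=K$, and $B_--K\le B_0-K<0$ forces $B_-=-K$. Thus $\int_0^\infty ss^*=K-B_0=A$ and $M(s)=2K$.

Integrating $(s^*Bs)'=|s|^4-2|Bs|^2$ gives $\int|s|^4=2\int|Bs|^2$. Consequently
\[
D(s)=-\int_\R|Bs|^2\,dx=-\int_\R\tr(B^2B')\,dx=-\frac23\tr K^3=-\frac1{12}\tr M(s)^3 . \qedhere
\]
\end{proof}

\begin{lemma}\label{glue}
Cut $\Gamma$ at an interior point of an edge into two parts $\Gamma_1$ and $\Gamma_2$. Let $\widehat\Gamma_i$ be $\Gamma_i$ with the severed edge prolonged to a half-line. If \eqref{kinetic} holds on $\widehat\Gamma_1$ and on $\widehat\Gamma_2$, then it holds on $\Gamma$.
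\end{lemma}

\begin{proof}
Parametrize the edge so that the cut is at $x=0$ and $\Gamma_2$ lies on the side $x>0$. Let $w\in\mathcal Q^N$ have restrictions $w^{(1)}$ and $w^{(2)}$, and put $\xi=w(0)$ and $A=M(w^{(2)})$.

We may assume that $A>0$ and that $\xi$ is cyclic for $A$, that is,
\begin{equation}\label{generic}
\det A\cdot\det(\xi,A\xi,\dots,A^{N-1}\xi)\ne0 .
\end{equation}
Indeed, for small $\ell$ let $\tilde w_j=j\cos((j-\frac12)\pi x/\ell)$ on $[-\ell,\ell]$ and $\tilde w_j=0$ elsewhere. For $\tilde w$ the matrix $A$ is diagonal with distinct positive entries and no component of $\xi$ vanishes, so \eqref{generic} holds. For $(1-t)w+t\tilde w$ the left side of \eqref{generic} is thus a nonzero polynomial in the real variable $t$. It does not vanish for small $t\ne0$, and \eqref{kinetic} passes to the limit $t\to0$.

Take $s$ from Lemma \ref{soliton}, and let $s_\pm$ be its restrictions to $\pm x\ge0$. The pair $(s_-,w^{(2)})$ is admissible on $\widehat\Gamma_2$ and has Gram matrix $M(s)$. Therefore
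\[
D(s_-)+D(w^{(2)})\ge-\frac1{12}\tr M(s)^3=D(s_-)+D(s_+),
\]
that is, $D(w^{(2)})\ge D(s_+)$. The pair $(w^{(1)},s_+)$ is admissible on $\widehat\Gamma_1$ and has Gram matrix $M(w)$. Therefore
\[
D(w)\ge D(w^{(1)})+D(s_+)\ge-\frac1{12}\tr M(w)^3 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (ii) implies (iii), and (iii) implies (i) by Example \ref{violation}.

Assume (i). We prove \eqref{kinetic} by induction on the number of vertices. For one vertex it follows from Lemmas \ref{star} and \ref{dual} and the reductions at the start of this section. If there are several vertices, cut an edge that joins two of them. The trees $\widehat\Gamma_1$ and $\widehat\Gamma_2$ have fewer vertices and still satisfy (i), so Lemma \ref{glue} completes the induction. By Lemma \ref{dual}, (ii) holds for $\gamma=3/2$.

Higher moments follow by the argument of Aizenman and Lieb \cite{AL}. For $\gamma>\gamma_0$, the quantity $\tr H_-^\gamma$ is a fixed multiple of $\int_0^\infty t^{\gamma-\gamma_0-1}\tr(H+t)_-^{\gamma_0}\,dt$. Inserting the bound of order $\gamma_0$ for the potential $-(V+t)_-$ gives the bound of order $\gamma$, with the same ratio of $L$ to the classical constant.
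\end{proof}

\subsection{The critical exponent}

At the other end of the range of exponents the criterion is the same.

\begin{theorem}\label{critical}
In the setting of Theorem \ref{main}, the inequality
\[
\alpha^{1/2}\sum_{E_j(\alpha)<0}|E_j(\alpha)|^{1/2}\le\frac12\int_\Gamma V_-\,dx
\]
holds for all $\alpha>0$ and $V\in L^1(\Gamma)$ if and only if no reflection amplitude is positive.
\end{theorem}

\begin{remark}\label{between}
By the argument of Aizenman and Lieb, \eqref{R} then gives \eqref{LT} with $L=2L_\gamma^{cl}$ for $1/2<\gamma<3/2$.
\end{remark}

We shall use the majorization argument of Hundertmark, Lieb and Thomas \cite{HLT}, with averaging over unitary conjugations as in \cite{HLW}. To make it applicable we first remove all reflections from the Green function. For points $x,y$ in the interior of edges, let $d(x,y)$ be their distance. Let $T(x,y)$ be the product of the amplitudes $(S_v)_{ef}$ over the vertices $v$ on the path from $y$ to $x$, where the path enters $v$ along $f$ and leaves along $e$. If $x$ and $y$ lie on the same edge, then $T(x,y)=1$. Denote by $\mathcal K_\kappa$ the operator with the Hermitian kernel $T(x,y)e^{-\kappa d(x,y)}$, and by $H_0$ the Hamiltonian with $V=0$.

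\begin{lemma}\label{green}
Assume \eqref{R}. If $\kappa>0$ and $g\in L^2(\Gamma)$ has compact support in the interior of the edges, then
\[
2\kappa\,\langle g,(H_0+\kappa^2)^{-1}g\rangle\le\langle g,\mathcal K_\kappa g\rangle .
\]
\end{lemma}

\begin{proof}
Put $w=(2\kappa)^{-1}\mathcal K_\kappa g$, $u=(H_0+\kappa^2)^{-1}g$ and $z=u-w$. On each edge $-w''+\kappa^2w=g$. Near a vertex $v$, at distance $x$ along $e$,
\[
w=\beta_ee^{\kappa x}+\sum_{f\ne e}(S_v)_{ef}\,\beta_f\,e^{-\kappa x},
\]
where the first term is the contribution of the sources in the branch that begins with $e$. With $C_v=2P_v-\diag(r_{v,e})$ this means
\[
w(v)=C_v\beta,\qquad w'(v)=\kappa\bigl(2\beta-w(v)\bigr).
\]
The diagonal entries of $C_v$ equal $1$, and $C_v\ge2P_v$ by \eqref{R}. For $\eta\in\C^{d_v}$ define
\[
q_v(\eta)=|u(v)|^2-4\re\langle\eta,u(v)\rangle+2\langle\eta,C_v\eta\rangle .
\]
Let $\mathcal E[\cdot]$ be the form $\int(|\cdot'|^2+\kappa^2|\cdot|^2)$, so that $\mathcal E[u]=\langle g,u\rangle$. For every edgewise $H^1$ function $\psi$, integration by parts gives $\langle g,\psi\rangle=\mathcal E(w,\psi)+\sum_v\langle w'(v),\psi(v)\rangle$. Taking $\psi=w$ and $\psi=u$, we find
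\begin{equation}\label{difference}
\begin{split}
\langle g,w\rangle-\langle g,u\rangle&=\langle g,w\rangle-2\re\langle g,u\rangle+\mathcal E[u]\\
&=\mathcal E[z]+\kappa\sum_v\bigl(q_v(\beta)-|z(v)|^2\bigr).
\end{split}
\end{equation}
Since $u(v)\in Y_v$, we have $q_v(\eta)\ge|u(v)-2P_v\eta|^2\ge0$ for all $\eta$. In particular, for every edge $e$ at $v$,
\[
q_v(\beta)-2|z_e(v)|^2=q_v\bigl(\beta+z_e(v)\delta_e\bigr)\ge0 .
\]
Choose a vertex as root and orient all edges away from it. At the root use $q_v(\beta)\ge0$. At each other vertex use the last inequality with $e$ the unique incoming edge. Then each finite terminal point of an edge contributes $\kappa|z|^2$ and each initial point contributes $-\kappa|z|^2$. So \eqref{difference} is at least $\int_\Gamma|z'+\kappa z|^2\,dx\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Necessity was shown in Example \ref{violation}. Assume \eqref{R}, and let $V=-W^2$, where $W$ is continuous with compact support in the interior of the edges. By Lemma \ref{green},
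\[
\mathcal L_\kappa:=W\mathcal K_\kappa W\ge2\kappa\,W(H_0+\kappa^2)^{-1}W\ge0 .
\]
The kernel of $\mathcal L_\kappa$ is continuous, so $\tr\mathcal L_\kappa=\int_\Gamma W^2$ by Mercer's theorem. Let $\lambda_1(\kappa)\ge\lambda_2(\kappa)\ge\cdots$ be its eigenvalues. The Birman-Schwinger principle gives $2\kappa_j\le\lambda_j(\kappa_j)$.

Place Poisson points on $\Gamma$ with intensity $\varepsilon/2$, and let $\chi(x)=\pm1$ according to the parity of the number of points between the root and $x$. The expectation of $\chi(x)\chi(y)$ is $e^{-\varepsilon d(x,y)}$. Hence $\mathcal L_{\kappa+\varepsilon}$ is the expectation of the unitary conjugates $\chi\mathcal L_\kappa\chi$. By convexity, $\Sigma_n(\kappa)=\sum_{j\le n}\lambda_j(\kappa)$ is nonincreasing in $\kappa$. As $\kappa_n\le\kappa_{n-1}$, it follows that $\Sigma_{n-1}(\kappa_{n-1})+\lambda_n(\kappa_n)\le\Sigma_n(\kappa_n)$. By induction,
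\[
2\sum_{j\le n}\kappa_j\le\sum_{j\le n}\lambda_j(\kappa_j)\le\Sigma_n(\kappa_n)\le\int_\Gamma V_-\,dx . \qedhere
\]
\end{proof}

\section{Monotonicity for weighted Kirchhoff conditions}

For the conditions of Example \ref{weighted}, the sum-rule argument of \cite{DH,St} can be retained. The averaging over edge colorings in \cite{DH} is replaced by a single map into the plane.

\begin{theorem}\label{monotone}
Assume \eqref{R}, and let $\Lambda_v=0$ and $\dim Y_v\le1$ at every vertex. If $V$ is bounded and has compact support, then $\alpha\mapsto\alpha^{1/2}\tr H(\alpha)_-^2$ is nonincreasing on $(0,\infty)$.
\end{theorem}

\begin{remark}
Under \eqref{R} we have $\dim Y_v=\tr P_v\le d_v/2$. The assumption on $\dim Y_v$ is therefore automatic at vertices of degree at most three.
\end{remark}

\begin{proof}[Proof of Theorem \ref{monotone}]
Let $y$ span $Y_v$, with $y=0$ allowed. By \eqref{R} the numbers $|y_e|^2$ are the side lengths of a closed, possibly degenerate, planar polygon. So there are unit vectors $\tau_{v,e}\in\R^2$ with $\sum_e|y_e|^2\tau_{v,e}=0$. Proceeding outward from one vertex, rotate these families so that the two vectors belonging to each finite edge are opposite. They are then the outgoing derivatives of a continuous, edgewise affine map $(G_1,G_2):\Gamma\to\R^2$ with $(G_1')^2+(G_2')^2=1$.

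Let $\phi_j$ be orthonormal eigenfunctions for the negative eigenvalues. They decay exponentially, and $(G_i'\phi_j)(v)$ is orthogonal to $Y_v$. Hence $G_i\phi_j$ and $G_i^2\phi_j$ belong to the domain of $H$. The sum rule of Harrell and Stubbe \cite{HS}, in the form \cite[(2.2)]{DH} with $z=0$, states that
\[
\sum_jE_j^2\,\langle\phi_j,[G_i,[H,G_i]]\phi_j\rangle\le2\sum_j|E_j|\,\|[H,G_i]\phi_j\|^2 .
\]
Here $[H,G_i]=-2\alpha G_i'\,d/dx$ and $[G_i,[H,G_i]]=2\alpha(G_i')^2$. Summing over $i$ gives
\[
\sum_jE_j^2\le4\alpha\sum_j|E_j|\,\|\phi_j'\|^2 .
\]
The function $R(\alpha)=\sum_jE_j^2$ is locally Lipschitz. By the Feynman-Hellmann formula, $R'=-2\sum_j|E_j|\,\|\phi_j'\|^2$ almost everywhere. Thus $R+2\alpha R'\le0$, as claimed.
\end{proof}

Two questions are not settled here. For $1/2<\gamma<3/2$, Example \ref{violation} shows that \eqref{R} is necessary for \eqref{LT} to hold with the constant $L^{(1)}_\gamma$ of the line, but in the other direction we have only the constant of Remark \ref{between}. We also do not know whether Theorem \ref{monotone} holds without the assumption $\dim Y_v\le1$. By Example \ref{conference}, a proof would need more than commutators with edgewise affine functions.

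\end{document}
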